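# Sub-pixel confidence bands for the jump curve in regression problems on a grid

Claude

*Autonomous unpublished manuscript*

**Abstract.** A noisy image with a single $C^2$ edge is observed on an $n\times n$ grid. Bengs, Eulert and Holzmann gave asymptotic uniform confidence bands of width $\sqrt{\ln n}/n$ for this edge. Given a bound on the curvature, we construct a band that is valid for every $n$ and every error distribution. Its width is at most $\{1+o(1)\}/n$, and the constant $1$ is best possible. Its local width is bounded by an explicit function of the rational approximations to the slope. Along every edge with non-vanishing curvature, the mean width is $O\{(\ln n)^{2/3}n^{-4/3}\}$. Under Gaussian noise we prove matching lower bounds in all $L^p$ norms, logarithm included. A data-driven version needs no curvature bound. The results hold in every dimension.

## 1. Introduction

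Locating an edge in a noisy image is a classical problem of nonparametric regression; see the monographs of Korostelev and Tsybakov [13] and Qiu [14]. On a regular $n\times n$ grid, a horizontal edge can move between two rows of design points without affecting the data. The minimax error is therefore at least of order $1/n$, however smooth the edge is [13, Theorem 3.3.1]. Randomized designs do not have this obstruction. With $n^2$ suitably randomized points, a $C^2$ edge can be estimated uniformly at the rate $(\ln n/n^2)^{2/3}$ [13].

Hall and Raimondo [9, 10] found that an estimator can do better than $1/n$ on a regular grid as well. Its pointwise accuracy depends on number-theoretic properties of the slope, and its integrated error can be optimal up to a logarithmic factor.

Less is known about confidence sets. Hall and Rau [11] derived asymptotic bands for a fault line from the limit law of a local likelihood estimator, for designs given by point processes. For the regular grid, Bengs, Eulert and Holzmann [3, Theorem 3] gave a uniform band based on rotated difference kernels. They assume that the edge, the jump height and the background are $C^2$ and that the errors have five moments. Their band is asymptotically conservative, has width of order $\sqrt{\ln n}/n$ at every point, and depends on a bandwidth and an inflation sequence. We know of no earlier band for the regular grid that has finite-sample coverage or is proved to be narrower than the grid spacing.

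In this paper we construct such a band and show that its width is optimal. For a $C^2$ edge in a planar image, the comparison is as follows.

| | Band of [3] | This paper |
|---|---|---|
| Maximal width | order $\sqrt{\ln n}/n$ | at most $\{1+o(1)\}/n$ |
| Mean width, curved edge | order $\sqrt{\ln n}/n$ | $O\{(\ln n)^{2/3}n^{-4/3}\}$ |
| Errors | i.i.d., five moments | i.i.d., arbitrary |
| Coverage | asymptotic | every $n$ given a curvature bound, asymptotic otherwise |

Thus, along a curved edge, the grid supports simultaneous inference at the rate of a randomized design, except on a vanishing fraction of the edge. We also treat images of dimension three and higher, an extension asked for in [3].

Several ideas are borrowed. The role of the arithmetic of the slope, and its averaging along a curve, are due to Hall and Raimondo. Bands obtained from multiscale tests appear in Dümbgen [6] and Dümbgen and Johns [7]. Fryzlewicz [8] uses regions that must each contain a change point, and Arias-Castro, Donoho and Huo [1] scan images along thin sets. Priors with many small bumps are a standard tool for lower bounds on confidence bands; see Cai, Low and Ma [4]. We count lattice points by means of Khinchin's flatness theorem [2, 12]. No result of [3] is used.

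Section 2 describes the model and the band. Section 3 states the results, Section 4 discusses what remains open, and Section 5 contains the proofs.

We write $|\cdot|$ for the Euclidean norm, $\#S$ for cardinality and $\operatorname{vol}$ for Lebesgue measure. For $\theta\in\mathbb R^d$ put $\|\theta\|_{\mathbb Z}=\min_{j\in\mathbb Z^d}|\theta-j|_\infty$. The letter $I$ denotes a fixed compact cube in $(0,1)^d$, and $\|\cdot\|_p$ is the norm of $L^p(I)$. Finally, $I_n=[n^{-1/4},1-n^{-1/4}]^d$, which contains $I$ for large $n$.

## 2. Model and notation

Let $d\ge1$ and $n\ge2$. At the design points $(u,v)\in\{1/n,\dots,1\}^d\times\{1/n,\dots,1\}$ we observe
$$
Y(u,v)=m(u,v)+\tau(u)\,\mathbf 1\{v\le\phi(u)\}+\varepsilon(u,v). \tag{1}
$$
Here $m$ is the background, $\tau$ is the jump height and $\phi:[0,1]^d\to(0,1)$ is the jump curve, which is a surface if $d>1$. The model of [3] is the case $d=1$. For $1<\beta\le2$ and $L>0$, let $\Sigma(\beta,L)$ be the class of differentiable $\phi:[0,1]^d\to(0,1)$ with
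$$
|\nabla\phi(x)-\nabla\phi(x')|\le L|x-x'|^{\beta-1}\qquad\text{for all }x,x'.
$$

Let $G_n$ be the set of design points with $v<1$. A *column* consists of the design points with a given $u$. The set of *edge pixels* is
$$
E=\{(u,v)\in G_n:\ v\le\phi(u)<v+1/n\}.
$$
A *strip* is a set of the form
$$
S=\{(u,v)\in G_n:\ u\in Q,\ g(u)\le v<g(u)+s\},
$$
where $Q$ is an axis-parallel box, $g$ is affine and $0<s\le1/n$. A strip has at most one point in each column. Put
$$
T(S)=\sum_{(u,v)\in S}\tanh\{Y(u,v)-Y(u,v+1/n)\},\qquad \nu=2d+2(d+1)^2 .
$$
Given $\alpha\in(0,1)$, we call $S$ *significant* if
$$
T(S)>\{2\,\#S\,\ln(n^\nu/\alpha)\}^{1/2}+n^{-1/2}\,\#S. \tag{2}
$$

A tuple $(S_0,\dots,S_d)$ of significant strips *surrounds* $x$ if, for every selection of points $(u_k,v_k)\in S_k$, the point $x$ is interior to the convex hull of $u_0,\dots,u_d$. For $d=1$ this means that one strip lies to the left of $x$ and the other to the right. Each selection determines weights $a_k>0$ with $\sum_k a_k=1$ and $\sum_k a_ku_k=x$. Define
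$$
\begin{aligned}
c_n^-(x)&=\max_{\text{tuples}}\ \min_{\text{selections}}\ \sum_{k=0}^d a_k\big(v_k-L|u_k-x|^\beta\big),\\
c_n^+(x)&=\min_{\text{tuples}}\ \max_{\text{selections}}\ \sum_{k=0}^d a_k\big(v_k+1/n+L|u_k-x|^\beta\big),
\end{aligned}\tag{3}
$$
where the tuples are those that surround $x$. Our band is
$$
C_n(x)=[c_n^-(x),c_n^+(x)]\cap[0,1],
$$
with $C_n(x)=[0,1]$ if no tuple surrounds $x$. We denote its length by $W_n(x)$.

**Remark 1 (Mechanism).** A significant strip certifies that it contains an edge pixel, without saying which one. A thin strip just below the edge then gives a lower bound for $\phi$. A thin strip whose upper neighbours lie just above the edge gives an upper bound. These may be different strips, which is why the band can be narrower than $1/n$.

## 3. Finite-sample and asymptotic theory

We use the following assumptions.

**Assumption 1 (Errors).** The errors $\varepsilon(u,v)$ are independent and identically distributed.

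**Assumption 2 (Background).** $|m(u,v+1/n)-m(u,v)|\le n^{-1/2}$ for all $(u,v)\in G_n$.

**Assumption 3 (Smoothness).** $\phi\in\Sigma(\beta,L)$, with $\beta$ and $L$ as in (3).

**Assumption 4 (Visibility).** $\phi\ge1/n$, and $\tau\ge\tau_0$ for some $\tau_0>0$.

**Remark 2 (Assumptions).** The errors need not have a moment or a density, and they need not be symmetric. Assumption 2 holds for large $n$ if $m$ is Lipschitz. The jump height need not be smooth. The noise enters the width only through
$$
\mu=\mathrm E\tanh(\varepsilon-\varepsilon'+\tau_0),
$$
where $\varepsilon,\varepsilon'$ are independent errors. This number is always positive, and the band does not depend on it.

We begin with coverage.

**Theorem 1.** *Under Assumptions 1–3, for every $n\ge2$ and $\alpha\in(0,1)$,*
$$
\Pr\{\phi(x)\in C_n(x)\text{ for all }x\in[0,1]^d\}\ge1-\alpha .
$$

To describe the width, put
$$
\rho_n=\Big(\frac{\ln n}{n^{d+1}}\Big)^{\beta/(\beta+d)},\qquad
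A_n(\theta)=\max_{q\in\{1,2,\dots\}}\min\Big\{\frac1{nq},\ \frac1{(n\|q\theta\|_{\mathbb Z})^{\beta}}\Big\},
$$
with $1/0=\infty$, and let
$$
w_n(\theta)=\max\{\rho_n,A_n(\theta)\}.
$$
The term $\rho_n$ is the cost of the noise. The term $A_n(\theta)$ is the cost of the grid at slope $\theta$.

**Theorem 2.** *There are constants $K_0=K_0(d)$, $K_1=K_1(d,\mu)$ and $n_0=n_0(d,\beta,\mu)$ with the following property. Suppose that Assumptions 1–4 hold, $n\ge n_0$, $\alpha\ge1/n$ and $L\le\ln n$. Then, with probability at least $1-n^{-d-1}$, simultaneously for all $x\in I_n$,*

*(i) $W_n(x)\le(1+K_0/\ln n)/n$;*

*(ii) $W_n(x)\le K_1(1+L)\,w_n\{\nabla\phi(x)\}$.*

**Remark 3 (Dependence on the slope).** From the definition, $nA_n(\theta)\to1/q$ if $\theta\in\mathbb Q^d$ has least common denominator $q$, and $nA_n(\theta)\to0$ otherwise. Also $n\rho_n\to0$. Hence, for fixed $\phi$ and $L$, the width is $o_P(1/n)$ at every interior point with irrational slope. If $\inf_q q^{1/d}\|q\theta\|_{\mathbb Z}>0$, as for a quadratic irrational when $d=1$, then $w_n(\theta)=\rho_n$ for large $n$.

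The band of [3] does not use a bound on $\phi''$. For a fixed $C^2$ edge we can dispense with it too. Let $\hat\phi_n(x)$ be the midpoint of $C_n(x)$, computed with $\beta=2$, $L=\ln n$ and $\alpha=1/n$; set it to zero if the interval is empty. Put
$$
\hat L_n=1+\max_{x,e}\ |e|^{-2}\,\big|\hat\phi_n(x+e)-2\hat\phi_n(x)+\hat\phi_n(x-e)\big|,
$$
where $x,e\in n^{-1}\mathbb Z^d$, $n^{-1/4}\le|e|\le2n^{-1/4}$ and $x\pm e\in I_n$. Let $\hat C_n$ be the band (3) with $\beta=2$, $L=\hat L_n$ and a level $\alpha_n\in[1/n,1)$, and let $\hat W_n$ be its width.

**Theorem 3.** *Suppose that Assumption 1 holds, $\phi\in C^2([0,1]^d)$, $m$ is Lipschitz and $\inf\tau>0$. Then*
$$
\Pr\{\phi(x)\in\hat C_n(x)\text{ for all }x\in[0,1]^d\}\ge1-\alpha_n-o(1).
$$
*Moreover, there is a constant $K_2$ such that, with probability tending to one,*
$$
\hat W_n(x)\le\min\big[(1+K_0/\ln n)/n,\ K_2\,w_n\{\nabla\phi(x)\}\big]\qquad\text{for all }x\in I_n,
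$$
*where $w_n$ is taken with $\beta=2$.*

For $d=1$ these assumptions are weaker than those of [3, Theorem 3]. With $\alpha_n=1/n$ the coverage tends to one, and the width bounds still hold.

We turn to lower bounds. Fix $m$, a bounded $\tau$ and the law of the i.i.d. errors, and write $\Pr_\phi$ for the law of the data. A band is a family of intervals $\tilde C_n(x)$, $x\in I$, that is jointly measurable in $x$ and the data. It is *honest* if
$$
\Pr\nolimits_f\{f(x)\in\tilde C_n(x)\text{ for all }x\in I\}\ge1-\alpha\qquad\text{for every }f\in\Sigma(\beta,L).
$$
Such a band may use knowledge of $m$, $\tau$ and the error law.

**Theorem 4.** *Let $\alpha<1/2$, $L'<L$ and $\phi\in\Sigma(\beta,L')$. There is $c>0$ such that, for all large $n$, the width $\tilde W_n$ of any honest band satisfies the following.*

*(i) If $f\equiv i/n$ with an integer $1\le i<n$, then $\Pr_f(\inf_I\tilde W_n\ge1/n)\ge1-2\alpha$.*

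*(ii) For each $x\in I$, and all $t$ in a subset of $[0,1/n)$ of measure $1/(2n)$,*
$$
\Pr\nolimits_{\phi+t}\big[\tilde W_n(x)\ge cA_n\{\nabla\phi(x)\}\big]\ge1-2\alpha .
$$

*If the errors are $\mathcal N(0,\sigma^2)$ with $\sigma>0$, then in addition:*

*(iii) With $\Pr_\phi$-probability at least $1-\alpha-o(1)$,*
$$
\operatorname{vol}\big\{x\in I:\ A_n\{\nabla\phi(x)\}\le c\rho_n,\ \tilde W_n(x)<c\rho_n\big\}\le2n^{-1/100}.
$$

*(iv) For all $1\le p\le\infty$,*
$$
\sup_{0\le t<1/n}\mathrm E_{\phi+t}\|\tilde W_n\|_p\ge c\,\|w_n(\nabla\phi)\|_p .
$$

**Remark 4 (Optimality).** Part (i) is the classical argument of [13], and it shows that the leading constant in Theorem 2(i) is sharp. Since $W_n\le1$ and $n^{-d-1}\le\rho_n$, Theorem 2(ii) gives
$$
\sup_{0\le t<1/n}\mathrm E_{\phi+t}\|W_n\|_p=O\{\|w_n(\nabla\phi)\|_p\}.
$$
So, by (iv), one band attains the optimal order in every $L^p$ norm and at every edge in $\Sigma(\beta,L')$. The only worst case taken is over vertical displacements of less than one pixel.

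For curved edges the optimal order can be computed.

**Corollary 1.** *Let $\phi\in C^2([0,1]^d)$ with $\det\nabla^2\phi\ne0$ on $I$. Then $w_n(\nabla\phi)=\rho_n$ outside a subset of $I$ of volume $O(1/\ln n)$. For fixed $p$,*
$$
\|w_n(\nabla\phi)\|_p\asymp
\begin{cases}
\rho_n, & 1\le p\le1+d/\beta,\\[2pt]
n^{-1-d(\beta-1)/(\beta p)}, & 1+d/\beta<p\le\infty .
\end{cases}
$$

For $d=1$ and $\beta=2$, the optimal $L^p$ width is therefore of order $(\ln n)^{2/3}n^{-4/3}$ for $p\le3/2$, and of order $n^{-1-1/(2p)}$ for $p>3/2$.

## 4. Discussion

The results determine the optimal order of the width of an honest band on a regular grid, for smoothness up to two. The band (3) involves only polynomially many strips and selections. Its threshold comes from a crude union bound, however, so it is conservative, and we make no claim about its performance at practical image sizes. A fast implementation with a sharper calibration would be useful.

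Two theoretical questions remain. One is the exact constant in front of $\rho_n$. The other is the case $\beta>2$, where the strips have to be curved and the lattice point count of Section 5.3 no longer applies.

## 5. Proofs

### 5.1. Notation

Let $g_x(u)=\phi(x)+\langle\nabla\phi(x),u-x\rangle$ be the tangent at $x$. For $\phi\in\Sigma(\beta,L)$ and weights $a_k$ as in (3),
$$
|\phi(u)-g_x(u)|\le L|u-x|^\beta,\qquad \sum_k a_k\,g_x(u_k)=\phi(x). \tag{4}
$$

Fix affinely independent points $z_0,\dots,z_d\in\mathbb R^d$ with sum zero. After multiplying them by a large constant, we may assume that the origin is interior to the convex hull of $y_0,\dots,y_d$ whenever $|y_k-z_k|_\infty\le2$ for all $k$. On this compact set of configurations, the barycentric coordinates of the origin are smooth functions of the $y_k$. Hence they equal
$$
\frac1{d+1}+O\big(\max_k|y_k-z_k|_\infty\big). \tag{5}
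$$
Put $R=\max_k|z_k|+2\sqrt d$.

### 5.2. Coverage: Proof of Theorem 1

**Lemma 1.** *Suppose that Assumptions 1 and 2 hold.*

*(a) With probability at least $1-\alpha$, every significant strip contains an edge pixel.*

*(b) Let $\tau\ge\tau_0$, $\alpha\ge1/n$ and $\ell_n=(\nu+d+1)\ln n$. On an event $\Omega_n$ of probability at least $1-n^{-d-1}$, every strip satisfying*
$$
\mu\,\#(S\cap E)>2n^{-1/2}\,\#S+2(2\ell_n\,\#S)^{1/2} \tag{6}
$$
*is significant.*

*Proof.* The sets $\{(u,v):v\ge g(u)\}$ with $g$ affine form a class of Vapnik–Chervonenkis dimension $d+1$ [5]. By Sauer's lemma they cut out at most $(\#G_n+1)^{d+1}\le n^{(d+1)^2}$ subsets of $G_n$. Boxes cut out at most $n^{2d}$ nonempty sets of columns. A strip is determined by two sets of the first kind and one of the second. So there are at most $n^\nu$ nonempty strips.

The function $F(t)=\mathrm E\tanh(\varepsilon-\varepsilon'+t)$ is strictly increasing and 1-Lipschitz. Since $\varepsilon-\varepsilon'$ is symmetric, $F(0)=0$. In particular $\mu=F(\tau_0)>0$. The summand of $T(S)$ at $(u,v)$ has mean
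$$
F\big[m(u,v)-m(u,v+1/n)+\tau(u)\mathbf 1\{(u,v)\in E\}\big].
$$
Off $E$, this is at most $n^{-1/2}$ in absolute value. On $E$, it is at least $\mu-n^{-1/2}$ if $\tau\ge\tau_0$.

The summands come from distinct columns, so they are independent, and they lie in $[-1,1]$. By Hoeffding's inequality, each of $\pm\{T(S)-\mathrm ET(S)\}$ exceeds $(2y\,\#S)^{1/2}$ with probability at most $e^{-y}$.

For (a), take $y=\ln(n^\nu/\alpha)$ and sum over the strips disjoint from $E$. For (b), take $y=\ell_n$ and sum over all strips. Outside an event of probability at most $n^{-d-1}$, every strip satisfies
$$
T(S)\ge\mu\,\#(S\cap E)-n^{-1/2}\,\#S-(2\ell_n\,\#S)^{1/2}.
$$
Since $\ln(n^\nu/\alpha)\le\ell_n$, condition (6) now implies (2). ∎

*Proof of Theorem 1.* Work on the event of Lemma 1(a). Any tuple that surrounds $x$ admits a selection consisting of edge pixels, so that $v_k\le\phi(u_k)<v_k+1/n$ for all $k$. For this selection, (4) gives
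$$
\sum_k a_k\big(v_k-L|u_k-x|^\beta\big)\le\phi(x)\le\sum_k a_k\big(v_k+1/n+L|u_k-x|^\beta\big).
$$
As the tuple was arbitrary, $c_n^-(x)\le\phi(x)\le c_n^+(x)$. ∎

### 5.3. Lattice points in thin slabs

We use the flatness theorem in the following form; see [2, Chapter VII] or [12]. There is $\omega=\omega(d)\ge1$ such that every convex body $D\subset\mathbb R^{d+1}$ with $D\cap\mathbb Z^{d+1}=\emptyset$ satisfies
$$
\max_{y\in D}\langle k,y\rangle-\min_{y\in D}\langle k,y\rangle\le\omega\qquad\text{for some }k\in\mathbb Z^{d+1}\setminus\{0\}.
$$
The left-hand side is called the width of $D$ in direction $k$. Let $\Gamma=n^{-1}\mathbb Z^{d+1}$.

**Lemma 2.** *Let $\theta\in\mathbb R^d$ and $s\ge\delta\ge\omega^2A_n(\theta)$, and suppose that $h=\delta^{1/\beta}\ge\omega/n$. Put*
$$
B=\{(u,v):\ |u|_\infty\le h,\ |v-\langle\theta,u\rangle|\le s\}.
$$
*Then, for every $z\in\mathbb R^{d+1}$,*
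$$
\#\{\Gamma\cap(z+2B)\}\ge n^{d+1}h^ds,\qquad \#\{\Gamma\cap(z+B)\}\le4^{d+1}n^{d+1}h^ds .
$$

*Proof.* The width of $nB$ in an integer direction $(-j,q)\ne0$ is
$$
2n\big(h\,|q\theta-j|_1+s\,|q|\big).
$$
If $q=0$, this is at least $2nh\ge2\omega$. Otherwise we may assume $q\ge1$. Since $A_n(\theta)\le\delta/\omega^2$, either $nq\delta\ge\omega^2$ or $nh\|q\theta\|_{\mathbb Z}\ge\omega^{2/\beta}$. In both cases the width is again at least $2\omega$.

By the flatness theorem, every translate of $B$ meets $\Gamma$. Thus $\Gamma+B=\mathbb R^{d+1}$, and $B$ contains a Borel set $V$ whose $\Gamma$-translates partition $\mathbb R^{d+1}$. This set has volume $n^{-d-1}$.

The sets $\gamma+V$ with $\gamma\in\Gamma\cap(z+2B)$ cover $z+B$. The sets $\gamma+V$ with $\gamma\in\Gamma\cap(z+B)$ are disjoint and lie in $z+2B$. Both claims follow by comparing volumes, because $\operatorname{vol}B=2^{d+1}h^ds$. ∎

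### 5.4. Width: Proof of Theorem 2

We work on $\Omega_n$ and fix $x\in I_n$. All cubes used below lie within distance $Rn^{-1/2}$ of $x$, and hence in $[1/n,1]^d$, once $n$ is large. By Assumption 4, each column contains exactly one edge pixel.

*Part (i).* Let $K=\lceil\ln n\rceil$ and $h=K^5/n$, and put
$$
Q_k=x+hz_k+[-h/K,h/K]^d,\qquad k=0,\dots,d.
$$
The cube $Q_k$ contains $M_k\ge K^4$ columns. For $u\in Q_k$ and large $n$,
$$
nL|u-x|^\beta\le R^2K^{11}n^{1-\beta}<1/K. \tag{7}
$$
By (4), every edge pixel over $Q_k$ therefore satisfies $n\{v-g_x(u)\}\in[-1-1/K,\,1/K)$.

Split this range into $K+2$ half-open intervals of length $1/K$. One of them, say $[t_k,t_k+1/K)$, accounts for at least $M_k/(K+2)$ edge pixels. Define the strip
$$
S_k=\{(u,v)\in G_n:\ u\in Q_k,\ t_k\le n\{v-g_x(u)\}<t_k+1/K\}.
$$
Since $\#S_k\le M_k$, condition (6) holds as soon as
$$
\frac{\mu}{K+2}>2n^{-1/2}+2\Big(\frac{2\ell_n}{K^4}\Big)^{1/2}.
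$$
This is true for large $n$, because the right-hand side is $O(K^{-3/2})$. So $S_0,\dots,S_d$ are significant, and they surround $x$ by the choice of the $z_k$.

By (5), every selection has weights $a_k=1/(d+1)+O(1/K)$. Since $|t_k|\le2$, (4) gives
$$
n\sum_k a_kv_k=n\phi(x)+\frac1{d+1}\sum_k t_k+O(1/K),
$$
with a constant depending only on $d$. The main term is the same for all selections. Together with (3) and (7), this yields
$$
n\{c_n^+(x)-c_n^-(x)\}\le1+O(1/K).
$$

*Part (ii).* Let $\theta=\nabla\phi(x)$, and put
$$
K_*=\max\{\omega^2,\,32(\nu+d+1)/\mu^2\},\qquad \delta=K_*w_n(\theta),\qquad h=\delta^{1/\beta},\qquad b=LR^\beta .
$$
If $(2b+6)\delta>1/n$, part (i) gives $W_n(x)\le2/n\le(4b+12)\delta$ for large $n$.

Assume from now on that $(2b+6)\delta\le1/n$. Then $h\le n^{-1/2}$. Also $nh\ge n\rho_n^{1/\beta}\to\infty$, because $\beta>1$. On the cubes $Q_k=x+hz_k+[-2h,2h]^d$ we have
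$$
|\phi(u)-g_x(u)|\le L|u-x|^\beta\le b\delta. \tag{8}
$$
Define
$$
\begin{aligned}
S_k^-&=\{(u,v)\in\Gamma:\ u\in Q_k,\ -(b+5)\delta\le v-g_x(u)<-b\delta\},\\
S_k^+&=\{(u,v)\in\Gamma:\ u\in Q_k,\ (b+1)\delta\le v+1/n-g_x(u)<(b+6)\delta\}.
\end{aligned}
$$
By (8) and $(2b+6)\delta\le1/n$, every point of these sets satisfies $v\le\phi(u)<v+1/n$. Since $1/n\le\phi<1$, all these points lie in $G_n$. So the $S_k^\pm$ are strips consisting entirely of edge pixels.

Each of the slabs defining them contains a translate of $2B$, where $B$ is the set in Lemma 2 with $s=\delta$. Hence
$$
\#S_k^\pm\ge n^{d+1}\delta^{1+d/\beta}\ge K_*\ln n .
$$
It follows that $2(2\ell_n/\#S_k^\pm)^{1/2}\le\mu/2$, so (6) holds once $n>16/\mu^2$. Thus both $(S_k^-)_k$ and $(S_k^+)_k$ are tuples of significant strips that surround $x$.

Inserting these tuples in (3), and using (4) and (8), we obtain
$$
c_n^-(x)\ge\phi(x)-(2b+5)\delta,\qquad c_n^+(x)\le\phi(x)+(2b+6)\delta .
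$$
In both cases, therefore, $W_n(x)\le(4b+12)\delta\le12R^2K_*(1+L)\,w_n(\theta)$. ∎

### 5.5. Unknown curvature: Proof of Theorem 3

Let $L_0$ be the maximum of the operator norm of $\nabla^2\phi$ over $[0,1]^d$. For large $n$, Assumptions 2 and 4 hold and $\phi\in\Sigma(2,\ln n)$. By Theorems 1 and 2(i),
$$
\sup_{I_n}|\hat\phi_n-\phi|\le1/n
$$
with probability tending to one. On this event, replacing $\hat\phi_n$ by $\phi$ changes $\hat L_n$ by at most $4n^{-1/2}$.

Since $\nabla^2\phi$ is uniformly continuous,
$$
|e|^{-2}\{\phi(x+e)-2\phi(x)+\phi(x-e)\}=|e|^{-2}\,e^\top\nabla^2\phi(x)\,e+o(1)
$$
uniformly over the admissible pairs $(x,e)$. The corresponding pairs $(x,e/|e|)$ become dense in the product of $[0,1]^d$ and the unit sphere. Hence $\hat L_n\to1+L_0$ in probability.

The significant strips do not depend on $L$, so the band (3) grows with $L$. With probability tending to one, $\hat C_n$ therefore contains the band with $L=L_0+1/2$ and is contained in the band with $L=L_0+2$. Apply Theorem 1 to the first and Theorem 2 to the second. ∎

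### 5.6. Lower bounds: Proof of Theorem 4

Choose a smooth $\kappa:\mathbb R^d\to[0,1]$, supported in the open unit ball, with $\kappa(0)>0$ and
$$
|\nabla\kappa(y)-\nabla\kappa(y')|\le\tfrac12(L-L')\,|y-y'|^{\beta-1}.
$$
For $0<\delta\le1/n$ and $h=\delta^{1/\beta}$, define the bump
$$
b_x(u)=\delta\,\kappa\{(u-x)/h\}.
$$
Its gradient satisfies the same Hölder bound as $\nabla\kappa$. The gradient of a sum of bumps with disjoint supports therefore has Hölder constant at most $L-L'$. For large $n$ and $0\le t<1/n$, adding such a sum to $\phi+t$ gives an element of $\Sigma(\beta,L)$.

*Part (i).* For $0<t<1/n$, the curves $f$ and $f+t$ give the same law. The band covers both with probability at least $1-2\alpha$. Let $t\uparrow1/n$.

*Part (ii).* Let $\theta=\nabla\phi(x)$, let $q$ attain the maximum in $A_n(\theta)$, and choose $j\in\mathbb Z^d$ with $|q\theta-j|_\infty=\|q\theta\|_{\mathbb Z}$. Take $\delta=\eta A_n(\theta)$, where $\eta>0$ satisfies $(L+1)\eta+\sqrt{d\eta}<1/4$. Put
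$$
\Phi_t(u)=n\big[q\{\phi(u)+t\}-\langle j,u\rangle\big].
$$
By the choice of $q$, we have $nq\delta\le\eta$ and $nh\|q\theta\|_{\mathbb Z}\le\eta^{1/\beta}\le\sqrt\eta$. So for $|u-x|\le h$, (4) gives
$$
|\Phi_t(u)-\Phi_t(x)|+nq\,b_x(u)\le L\eta+\sqrt{d\eta}+\eta<1/4 .
$$

As $t$ runs through $[0,1/n)$, the value $\Phi_t(x)$ runs through an interval of length $q$. Its fractional part thus lies in $[1/4,3/4]$ for a set of $t$ of measure $1/(2n)$. For these $t$, and $|u-x|\le h$, the numbers $\Phi_t(u)$ and $\Phi_t(u)+nq\,b_x(u)$ lie strictly between the same two consecutive integers.

A design point $(u,v)$ satisfies $v\le\phi(u)+t$ if and only if the integer $n(qv-\langle j,u\rangle)$ is at most $\Phi_t(u)$. The same holds for $\phi+t+b_x$, with $\Phi_t+nq\,b_x$ in place of $\Phi_t$. Hence $\phi+t$ and $\phi+t+b_x$ give the same law. With probability at least $1-2\alpha$ the band covers both, and then $\tilde W_n(x)\ge\kappa(0)\eta A_n(\theta)$.

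*Part (iii).* Let $\gamma=1/100$ and $\delta=\eta\rho_n$, with $\eta\in(0,1)$ to be chosen. For large $n$ we have $\omega/n\le h\le n^{-1/2}$. Put
$$
J=\{x\in I:\ A_n\{\nabla\phi(x)\}\le\delta/\omega^2\}.
$$

*Step 1: One bump.* Let $x\in J$. Adding $b_x$ to $\phi$ changes the mean of $Y(u,v)$ only if $\phi(u)<v\le\phi(u)+b_x(u)$. This forces $|u-x|\le h$ and $|v-g_x(u)|\le(L+1)\delta$. By Lemma 2 with $s=(L+1)\delta$, there are at most $4^{d+1}(L+1)\eta\ln n$ such design points.

Under $\Pr_\phi$, the likelihood ratio of $\phi+b_x$ with respect to $\phi$ is therefore
$$
\Lambda_x=\exp(s_xZ_x-s_x^2/2),\qquad Z_x\sim\mathcal N(0,1),\qquad s_x^2\le4^{d+1}(L+1)\,\eta\,\sigma^{-2}\sup\tau^2\,\ln n .
$$
Choose $\eta$ so small that $s_x^2\le\gamma\ln n$. Then
$$
\mathrm E_\phi\Lambda_x=1,\qquad \mathrm E_\phi\Lambda_x^2=\mathrm E_\phi\Lambda_x^{-1}=e^{s_x^2}\le n^\gamma. \tag{9}
$$

*Step 2: A prior with many bumps.* Divide $I$ into $N\asymp n^{1/4}$ congruent cubes $D_1,\dots,D_N$. Let $J'$ consist of the points of $J$ at distance more than $h$ from the boundaries of these cubes. Then $\operatorname{vol}(J\setminus J')=O(n^{-1/4})$. For $x\in I\setminus J'$, redefine $b_x=0$ and $\Lambda_x=1$.

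Independently for each $k$, and with probability $\pi=n^{-1/6}$, draw a uniform point $X_k\in D_k$ and add $b_{X_k}$ to $\phi$. The resulting random curve $f$ belongs to $\Sigma(\beta,L)$. Its likelihood ratio is the product of the $\Lambda_{X_k}$ over the points drawn.

Define the data-dependent sets
$$
B_0=\{x\in I:\phi(x)\notin\tilde C_n(x)\},\qquad B_1=\{x\in J':\phi(x)+b_x(x)\notin\tilde C_n(x)\}.
$$
If the band covers $f$, then no $X_k$ lies in $B_1$, and $B_0$ is contained in the supports of the bumps. In particular, the event $H=\{\operatorname{vol}B_0\le N(2h)^d\}$ occurs. Averaging the honesty condition over the prior and using Fubini's theorem, we get
$$
1-\alpha\le\mathrm E_\phi\Big[\mathbf 1_H\prod_{k=1}^N(U_k-V_k)\Big], \tag{10}
$$
where
$$
U_k=1-\pi+\frac{\pi}{\operatorname{vol}D_k}\int_{D_k}\Lambda_x\,dx,\qquad
V_k=\frac{\pi}{\operatorname{vol}D_k}\int_{D_k\cap B_1}\Lambda_x\,dx .
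$$

*Step 3: Conclusion.* The $U_k$ depend on disjoint sets of columns, so they are independent under $\Pr_\phi$. By (9), they have mean one and variance at most $\pi^2n^\gamma$. Since $N\pi^2n^\gamma\to0$,
$$
\mathrm E_\phi\Big(\prod_kU_k-1\Big)^2\to0,\qquad \Pr\nolimits_\phi\big(\max_kU_k>2\big)\to0 .
$$
Use $0\le U_k-V_k\le U_k\exp(-V_k/U_k)$ in (10). This gives
$$
1-\alpha\le\mathrm E_\phi\Big[\mathbf 1_H\exp\Big(-\frac12\sum_kV_k\Big)\Big]+o(1). \tag{11}
$$

By (9) and Markov's inequality, $\int_I\Lambda_x^{-1}\,dx\le n^{2\gamma}$ with probability tending to one. On this event, the Cauchy–Schwarz inequality and $\operatorname{vol}D_k\le1/N$ give
$$
\sum_kV_k\ge\pi N\int_{B_1}\Lambda_x\,dx\ge\pi Nn^{-2\gamma}(\operatorname{vol}B_1)^2 .
$$
If $\operatorname{vol}B_1>n^{-\gamma}$, the right-hand side is at least of order $n^{1/12-4\gamma}$, which tends to infinity. So (11) implies
$$
\Pr\nolimits_\phi\big(H\cap\{\operatorname{vol}B_1\le n^{-\gamma}\}\big)\ge1-\alpha-o(1).
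$$

On this event, $B_0\cup B_1\cup(J\setminus J')$ has volume at most $n^{-\gamma}+O(n^{-1/4})\le2n^{-\gamma}$. At every other point $x$ of $J$, the interval $\tilde C_n(x)$ contains both $\phi(x)$ and $\phi(x)+\kappa(0)\delta$. This proves (iii) for any $c\le\eta\min\{\omega^{-2},\kappa(0)\}$.

*Part (iv).* Let $c$ be such that (ii) and (iii) hold. By (ii), for every $x\in I$,
$$
n\int_0^{1/n}\mathrm E_{\phi+t}\tilde W_n(x)\,dt\ge c\,(1/2-\alpha)\,A_n\{\nabla\phi(x)\}.
$$
By Minkowski's inequality, the supremum in (iv) is at least $c(1/2-\alpha)\|A_n(\nabla\phi)\|_p$.

It is also at least a constant times $\rho_n$. If $A_n(\nabla\phi)>c\rho_n$ on at least half of $I$, this follows from the bound just proved. Otherwise (iii) shows that, for large $n$ and with $\Pr_\phi$-probability at least $1/2$, we have $\tilde W_n\ge c\rho_n$ on at least a quarter of $I$.

Since $\|w_n(\nabla\phi)\|_p\le\rho_n+\|A_n(\nabla\phi)\|_p$, the claim follows after decreasing $c$. ∎

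### 5.7. Curved edges: Proof of Corollary 1

Here $C$ denotes constants that do not depend on $n$. Let $D$ be a cube with integer vertices that contains $\nabla\phi(I)$. By the inverse function theorem and compactness,
$$
\operatorname{vol}\{x\in I:\nabla\phi(x)\in\Theta\}\le C\operatorname{vol}(\Theta\cap D)\qquad\text{for all Borel sets }\Theta .
$$
If $A_n(\theta)>y$, then $\|q\theta\|_{\mathbb Z}<1/(ny^{1/\beta})$ for some $q<1/(ny)$. For each $q$, the set of such $\theta\in D$ has volume at most $\operatorname{vol}(D)\{2/(ny^{1/\beta})\}^d$. With $p_*=1+d/\beta$, summing over $q$ gives
$$
\operatorname{vol}\big\{x\in I:A_n\{\nabla\phi(x)\}>y\big\}\le Cn^{-d-1}y^{-p_*}. \tag{12}
$$
Since $\rho_n^{p_*}=n^{-d-1}\ln n$, taking $y=\rho_n$ proves the first claim.

For large $n$ we have $w_n\le1/n$, which is the upper bound for $p=\infty$. For $p<\infty$, (12) gives
$$
\|w_n(\nabla\phi)\|_p^p\le\rho_n^p+Cn^{-d-1}\int_{\rho_n}^{1/n}y^{p-p_*-1}\,dy .
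$$
The right-hand side is $O(\rho_n^p)$ for $p\le p_*$. For $p>p_*$ it is $O(n^{-p-d(\beta-1)/\beta})$.

For $p\le p_*$, the lower bound follows from $w_n\ge\rho_n$. For $p>p_*$, note that $\nabla\phi$ is an open map on the interior of $I$. So there are an interior point $x_0$ and an integer $q\ge1$ with $q\nabla\phi(x_0)\in\mathbb Z^d$. If $|x-x_0|\le n^{-1+1/\beta}$, then $\|q\nabla\phi(x)\|_{\mathbb Z}\le Cn^{-1+1/\beta}$, and hence $A_n\{\nabla\phi(x)\}\ge1/(Cn)$. This ball has volume of order $n^{-d(\beta-1)/\beta}$, which gives the stated lower bound. ∎
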